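\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{definicion}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Ds}{D^s_\delta}
\newcommand{\Hs}{H^{s,p,\delta}}
\newcommand{\dS}{\,d\mathcal{H}^{n-1}}
\newcommand{\weakc}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Existence of Minimizers\\ of Nonlocal Polyconvex Energies}
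\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bellido, Cueto and Mora-Corral on the existence of minimizers of polyconvex energies that depend on a finite-horizon nonlocal gradient.
The hypotheses, including the endpoint exponents, are those of the original theorem.
Compactness is read off from an explicit approximate inverse of the nonlocal gradient, without Fourier analysis.
The integration by parts of the determinant is obtained from the isoperimetric inequality by subtracting a linear function from one component of the map and stretching that component, which replaces the customary blow-up.
Only textbook results are quoted.
\end{abstract}

\section{Introduction}

In hyperelasticity, the equilibria of a body occupying a bounded open set $\Om \subset \Rn$ are sought by minimizing a stored energy
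\[
 \int_{\Om} W(x,u(x),Du(x)) \, dx .
\]
Ball \cite{Ball} proved that minimizers exist when $W$ is coercive and polyconvex, that is, convex as a function of the minors of $Du$.
M\"uller, Qi and Yan \cite{MQY} later reduced the coercivity required to $|Du|^p + |\cof Du|^q$, with $p \geq n-1$ and $q \geq \frac{n}{n-1}$, plus a superlinear function of the determinant.

Nonlocal models replace derivatives with integrals of differences, so as to admit singular deformations.
One such replacement is the Riesz fractional gradient, studied by Shieh and Spector \cite{ShS}.
Bellido, Cueto and Mora-Corral \cite{BCM1} cut off its kernel at a distance $\delta$ and obtained an operator $\Ds$ adapted to bounded domains.
In \cite[Th.\ 6.1]{BCM2} they proved that, for polyconvex $W$ and with the exponents of \cite{MQY}, the functional
\begin{equation}\label{eq:I}
 I(u) := \int_{\Om} W(x,u(x),\Ds u(x)) \, dx
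\end{equation}
attains its infimum under Dirichlet conditions.
The purpose of this article is to give a simpler proof of that result, which is Theorem \ref{th:existence} below.

The argument of \cite{BCM2} starts from the identity $\Ds u = D(Q*u)$, where $Q$ is integrable and compactly supported; the analogous device for the Riesz gradient was exploited in \cite{KS}.
We keep this starting point.
The remaining work is delegated in \cite{BCM2} to three groups of results, and we replace each of them with a direct argument.

The first group consists of the nonlocal Poincar\'e inequality and the compact embedding.
In \cite{BCM1} they are derived from an exact inverse of $\Ds$, whose kernel is constructed and estimated through the Fourier transform; the later treatments in \cite{CKS,BMS} use the Mihlin--H\"ormander theorem.
An exact inverse is more than the problem requires.
The explicit kernel $V$ that inverts the Riesz gradient \cite{ShS} satisfies
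\[
 u = V * \Ds u - K * u
\]
with $K$ bounded, and both convolutions are compact operators on $L^p(\Om)$.
A contradiction argument of Peetre--Tartar type does the rest.
The closest precedents are \cite{CKS}, where $\Ds$ is written as the Riesz gradient plus a convolution, and \cite[Prop.\ 3.10]{BMS}, where Poincar\'e inequalities are transferred between kernels.
Our argument needs no theory of Bessel potential spaces.

The second group concerns the weak continuity of the determinant, for which \cite{BCM2} combines the divergence identities of \cite{MQY} with the theory of surface energy of \cite{HM}.
The main point is that the distributional determinant $\Det Dv$ equals $\det Dv$ when $v \in W^{1,n-1}$ and $\cof Dv \in L^{n/(n-1)}$.
Following \cite{Mu1,MQY}, we use the isoperimetric inequality to show that
\begin{equation}\label{eq:introbound}
 |\Det Dv| \leq C \, |\cof Dv|^{\frac{n}{n-1}} .
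\end{equation}
The usual way of identifying the density of $\Det Dv$ is then to blow up $v$ at a typical point, as in \cite{Mu2}.
We observe instead that \emph{inequality \eqref{eq:introbound} already contains the identity}.
If $v^1$ is replaced with $t(v^1 - \xi \cdot x)$, the defect $\Det Dv - \det Dv$ is multiplied by $t$, whereas the right-hand side of \eqref{eq:introbound} stays bounded at the points where $Dv^1 = \xi$.
Hence the defect vanishes.
We have not found this argument in the literature.
Once the identity is available, all minors are handled by the classical induction of \cite{Ball}.

The third ingredient is a lower semicontinuity theorem for convex integrands \cite{BCO}.
Here we use the classical method based on Mazur's lemma (see \cite[Ch.\ VIII]{ET}), together with the description of polyconvexity by finite convex combinations (see \cite[Ch.\ 5]{Dac}).
The argument works directly with $W$, so no measurable or lower semicontinuous convex representative of $W$ has to be constructed.

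The article is organized as follows.
Section \ref{se:space} contains the definitions and the standard facts that we quote.
Section \ref{se:from} relates nonlocal and local gradients and proves compactness.
Section \ref{se:minors} deals with the minors, and Section \ref{se:existence} with the existence theorem.

\section{The nonlocal gradient and its function space}\label{se:space}

In this section we fix the setting, which is that of \cite{BCM1,BCM2}.
Let $n \geq 2$, $n' := \frac{n}{n-1}$, $0<s<1$ and $\delta>0$.
Let $\Om \subset \Rn$ be open and bounded, with no regularity assumed, and set
\[
 \Om_\delta := \Om + B(0,\delta), \qquad \Om_{-\delta} := \{ x \in \Om : \dist(x,\partial\Om) > \delta \} .
\]
The cut-off $w_\delta \in C_c^\infty(B(0,\delta))$ is nonnegative, radial with profile $\bar w_\delta$, and equal to a constant $a_0>0$ near the origin.
The value of the normalizing constant $c_{n,s}>0$ plays no role.

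\begin{definicion}\label{de:space}
Let $1 \leq p < \infty$.
\begin{enumerate}[label=\alph*)]
\item For $u \in C_c^\infty(\Rn)$ and $x \in \Rn$,
\[
 \Ds u(x) := c_{n,s} \int_{B(0,\delta)} \big( u(x)-u(x-z) \big) \frac{z}{|z|^{n+s+1}} \, w_\delta(z) \, dz .
\]
\item A function $u \in L^p(\Om_\delta)$ belongs to $\Hs(\Om)$ if there are $u_j \in C_c^\infty(\Rn)$ such that $u_j \to u$ in $L^p(\Om_\delta)$ and $\Ds u_j$ converges in $L^p(\Om,\Rn)$.
The limit is denoted by $\Ds u$.
\item The subspace $\Hs_0(\Om_{-\delta})$ consists of those $u$ for which the $u_j$ can be taken in $C_c^\infty(\Om_{-\delta})$.
For $u_0 \in \Hs(\Om)$ we set $\Hs_{u_0}(\Om_{-\delta}) := u_0 + \Hs_0(\Om_{-\delta})$.
\end{enumerate}
\end{definicion}

Lemma \ref{le:local} will show that $\Ds u$ does not depend on the sequence.
Vector-valued maps are treated componentwise: the $i$th row of $\Ds u$ is $\Ds u^i$.
If $u \in C_c^\infty(\Om_{-\delta})$, then both $u$ and $\Ds u$ vanish outside $\Om$.
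Accordingly, for $u \in \Hs_0(\Om_{-\delta})$ we extend both by zero to $\Rn$.
By definition, the pairs $(u,\Ds u)$ with $u \in \Hs_0(\Om_{-\delta})$ form a closed subspace of $L^p(\Om_\delta) \times L^p(\Om,\Rn)$, which is therefore weakly closed.

Besides the theorems of Mazur, Dunford--Pettis and Carath\'eodory, we use the following standard facts, in which $B$ is a ball.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:conv} If $k \in L^1_{\mathrm{loc}}(\Rn)$ and $1 \leq p < \infty$, the operator $f \mapsto (k*f)|_{\Om}$, with $f$ extended by zero, is compact on $L^p(\Om)$ (\cite[Cor.\ 4.28]{Brezis}, applied to $k$ restricted to $\Om-\Om$).

\item\label{F:Rellich} The space $W^{1,n-1}(B)$ embeds continuously in $L^n(B)$, and $W^{1,p}(B)$ embeds compactly in $L^n(B)$ if $p>n/2$ \cite[Sect.\ 9.3]{Brezis}.

\item\label{F:area} If $v \in C^1(\bar B,\Rn)$ and $f \in L^1(B)$, then \cite[Sect.\ 3.3]{EG}
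\[
 \int_B f \, |\det Dv| \, dx = \int_{\Rn} \sum_{x \in B \cap v^{-1}(y)} f(x) \, dy .
\]

\item\label{F:BV} There is $C=C(n)$ such that every $N \in L^1(\Rn)$ satisfies \cite[Sect.\ 5.6]{EG}
\[
 \| N \|_{L^{n'}(\Rn)} \leq C \sup \left\{ \int_{\Rn} N \diver g \, dy : g \in C^1_c(\Rn,\Rn), \ |g| \leq 1 \right\} .
\]
\end{enumerate}

\section{From nonlocal to local, and back}\label{se:from}

In this section we write $\Ds u$ as a classical gradient and recover $u$ from it up to a compact error.
Define
\[
 Q(x) := c_{n,s} \int_{|x|}^\infty \frac{\bar w_\delta(t)}{t^{n+s}} \, dt , \qquad
 P(x) := c_{n,s} \int_{|x|}^\infty \frac{a_0}{t^{n+s}} \, dt = \frac{c_{n,s} \, a_0}{n-1+s} \, |x|^{1-n-s} .
\]
We have $0 \leq Q \leq CP$, and $Q$ is supported in $B(0,\delta)$, so $0 < \int Q < \infty$.
The difference $R := Q-P$ is constant near the origin and equals $-P$ outside $B(0,\delta)$.
Hence $R$ is smooth and $DR \in L^1 \cap L^\infty(\Rn,\Rn)$.

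The first lemma comes from \cite{BCM1,BCM2}; we include its proof.

\begin{lem}\label{le:local}
Let $1 \leq p < \infty$ and $u \in \Hs(\Om)$.
Then $Q*u \in W^{1,p}(\Om)$ and $D(Q*u) = \Ds u$ in $\Om$.
If $u \in C_c^\infty(\Rn)$ or $u \in \Hs_0(\Om_{-\delta})$, the equality holds in $\Rn$.
\end{lem}
\begin{proof}
For $u \in C_c^\infty(\Rn)$ we integrate by parts over $\{|z|>\e\}$.
The boundary term is $O(\e^{1-s})$, so
\[
 \Ds u(x) = - \int_{\Rn} \big( u(x)-u(x-z) \big) DQ(z) \, dz = \int_{\Rn} Q(z) \, Du(x-z) \, dz = D(Q*u)(x) .
\]
The other cases follow by approximation, since convolution with $Q$ is bounded from $L^p(\Om_\delta)$ to $L^p(\Om)$ and from $L^p(\Rn)$ to itself.
\end{proof}

In the next lemma, the convolution of two vector fields is taken with the scalar product.

\begin{lem}\label{le:inverse}
There exist $V \in L^1_{\mathrm{loc}}(\Rn,\Rn)$ and $K \in L^\infty(\Rn)$ such that
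\begin{equation}\label{eq:inverse}
 u = V * \Ds u - K * u \qquad \text{for all } u \in C_c^\infty(\Rn) .
\end{equation}
\end{lem}
\begin{proof}
Let $V_0(x) := x/|x|^{n+1-s}$.
For $x \neq 0$, the integrand of $|V_0| * P(x)$ has integrable singularities and decays like $|y|^{1-2n}$.
As $n \geq 2$, the integral is finite, and by scaling and symmetry it equals $C|x|^{1-n}$.
Likewise, $V_0*P$ is homogeneous of degree $1-n$ and commutes with orthogonal maps, so $V_0*P(x) = \kappa \, x/|x|^n$ for a constant $\kappa$.
For any unit vector $e$,
\[
 \kappa = \int_{\{e \cdot y>0\}} \frac{e \cdot y}{|y|^{n+1-s}} \big( P(e-y)-P(e+y) \big) \, dy > 0 .
\]
Thus, a multiple $V$ of $V_0$ satisfies $V*P(x) = x/(|\partial B(0,1)| \, |x|^n)$.
Integrating $Du$ along rays gives the classical formula $(V*P)*Du = u$.

The functions $|V|*|DR|$ and $K := V*DR$ are bounded, because $V \in L^1+L^\infty$ and $DR \in L^1 \cap L^\infty$.
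By Lemma \ref{le:local}, $\Ds u = P*Du + DR*u$, and Fubini's theorem yields
\[
 V*\Ds u = (V*P)*Du + (V*DR)*u = u + K*u . \qedhere
\]
\end{proof}

\begin{prop}\label{pr:compact}
Let $1 \leq p < \infty$, and let $u_j \in \Hs_0(\Om_{-\delta})$ be such that $\{\Ds u_j\}_{j \in \N}$ is bounded in $L^p(\Om,\Rn)$.
Then a subsequence of $\{u_j\}_{j \in \N}$ converges in $L^p(\Om)$.
\end{prop}
\begin{proof}
By \ref{F:conv} and density, \eqref{eq:inverse} holds a.e.\ in $\Om$ for every $u \in \Hs_0(\Om_{-\delta})$.
Again by \ref{F:conv}, the conclusion follows if $\{u_j\}_{j \in \N}$ is bounded in $L^p(\Om)$.

Suppose instead that $\|u_j\|_{L^p(\Om)} \to \infty$ along a subsequence.
By the case just proved, a further subsequence of $u_j/\|u_j\|_{L^p(\Om)}$ converges in $L^p(\Om)$ to some $\tilde u$ of norm one, which we extend by zero.
The nonlocal gradients of these functions tend to zero, so $D(Q*\tilde u)=0$ in $\Rn$ by Lemma \ref{le:local}.
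Since $Q*\tilde u$ has compact support, it vanishes.
As $Q$ is even, for every polynomial $\pi$ we obtain
\[
 \int_{\Rn} \tilde u \, (Q*\pi) \, dx = \int_{\Rn} (Q*\tilde u) \, \pi \, dx = 0 .
\]
Now $Q*\pi$ equals $(\int Q)\,\pi$ plus a polynomial of lower degree.
By induction on the degree, $\tilde u$ is orthogonal to all polynomials.
Weierstrass' theorem gives $\tilde u=0$, a contradiction.
\end{proof}

\section{Integration by parts and weak continuity of the minors}\label{se:minors}

In this section all gradients are classical or weak ones, $B$ is a ball, and $C$ denotes constants that depend only on $n$.

Let $M$ be a minor of order $k \geq 1$ that involves the $i$th row $F^i$ of $F \in \Rnn$.
Expanding along that row, we write $M(F) = F^i \cdot \sigma(F)$.
Each entry of $\sigma(F) \in \Rn$ is zero or, up to sign, a minor of order $k-1$ that does not involve $F^i$; the minor of order zero is $1$.
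For smooth $v$, Piola's identity $\diver \cof Dv = 0$, applied to the $k$ components and $k$ variables that enter $M$, gives
\begin{equation}\label{eq:Piola}
 \diver \sigma(Dv) = 0
\end{equation}
and, consequently,
\begin{equation}\label{eq:parts}
 M(Dv) = \diver \big( v^i \sigma(Dv) \big) .
\end{equation}
A product of at most $n-1$ factors that converge in $L^{n-1}(B)$ converges in $L^1(B)$.
Thus, by density, every $v \in W^{1,n-1}(B,\Rn)$ satisfies \eqref{eq:Piola} for $k \leq n$, and \eqref{eq:parts} for $k \leq n-1$, in the sense of distributions.

It remains to prove \eqref{eq:parts} for $M=\det$.
In this case we take $i=1$, so that $\sigma(F)$ is the first row of $\cof F$.
If $v \in W^{1,n-1}(B,\Rn)$ and $\cof Dv \in L^{n'}(B,\Rnn)$, then $v^1\sigma(Dv)$ is integrable by \ref{F:Rellich}, and we define the distribution
\[
 \Det Dv := \diver \big( v^1 \sigma(Dv) \big) .
\]

We start with a classical form of the isoperimetric inequality and its proof by means of the degree (see \cite{Mu1,MQY}).

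\begin{lem}\label{le:iso}
For every $v \in C^\infty(\bar B,\Rn)$,
\[
 \left| \int_B \det Dv \, dx \right| \leq C \left( \int_{\partial B} |\cof Dv| \dS \right)^{n'} .
\]
\end{lem}
\begin{proof}
Let $N(y) := \sum_{x \in B \cap v^{-1}(y)} \sgn \det Dv(x)$.
By \ref{F:area}, $N \in L^1(\Rn)$ and $\int N f \, dy = \int_B f(v) \det Dv \, dx$ for all bounded continuous $f$.
If $g \in C^1_c(\Rn,\Rn)$ and $|g| \leq 1$, Piola's identity gives
\[
 \int_{\Rn} N \diver g \, dy = \int_B \diver \big( (\cof Dv)^T g(v) \big) \, dx \leq \int_{\partial B} |\cof Dv| \dS .
\]
Since $N$ takes integer values, $|\int_B \det Dv \, dx| \leq \int |N| \, dy \leq \int |N|^{n'} dy$, and \ref{F:BV} concludes the proof.
\end{proof}

\begin{lem}\label{le:bound}
Let $v \in W^{1,n-1}(B,\Rn)$ satisfy $\cof Dv \in L^{n'}(B,\Rnn)$.
Then $\Det Dv$ is an integrable function and $|\Det Dv| \leq C \, |\cof Dv|^{n'}$ a.e.\ in $B$.
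\end{lem}
\begin{proof}
Put $X := v^1\sigma(Dv)$ and $G := |\cof Dv|^{n'}$.
Take $v_j \in C^\infty(\bar B,\Rn)$ converging to $v$ in $W^{1,n-1}$.
By \ref{F:Rellich}, $v_j^1 \sigma(Dv_m) \to X$ in $L^1$ if we let first $m \to \infty$ and then $j \to \infty$.
Recall that $\sigma$ does not involve the first row.
Hence, after replacing the last $n-1$ components of $v_j$ with those of $v_m$ for a large $m=m(j) \geq j$, we have
\[
 v_j^1 \sigma(Dv_j) \to X \quad \text{and} \quad \cof Dv_j \to \cof Dv \qquad \text{in } L^1(B) .
\]

Fix a ball $B(x,\e) \subset B$.
Along a subsequence, both convergences hold in $L^1(\partial B(x,r))$ for a.e.\ $r<\e$.
By \eqref{eq:parts}, the flux of $v_j^1\sigma(Dv_j)$ through $\partial B(x,r)$ equals $\int_{B(x,r)} \det Dv_j$.
We apply Lemma \ref{le:iso}, let $j \to \infty$ and use H\"older's inequality to obtain, with $\nu$ the outer normal,
\[
 \left| \int_{\partial B(x,r)} X \cdot \nu \dS \right| \leq C \left( \int_{\partial B(x,r)} |\cof Dv| \dS \right)^{n'} \leq C r \int_{\partial B(x,r)} G \dS
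\]
for a.e.\ $r<\e$.
Let $\eta_\e(z) := c_n \e^{-n-2} (\e^2-|z|^2)^+$, with $c_n$ chosen so that $\int \eta_\e = 1$.
Then
\[
 |\diver(\eta_\e * X)(x)| = \frac{2c_n}{\e^{n+2}} \left| \int_0^\e r \int_{\partial B(x,r)} X \cdot \nu \dS \, dr \right| \leq \frac{C}{\e^n} \int_{B(x,\e)} G \, dy .
\]
As $\e \to 0$, we have that $\eta_\e * X \to X$, and the averages of $G$ converge to $G$, in $L^1_{\mathrm{loc}}(B)$.
Therefore,
\[
 \left| \int_B X \cdot D\f \, dx \right| \leq C \int_B G \, |\f| \, dx \qquad \text{for all } \f \in C_c^\infty(B) .
\]
By the Hahn--Banach theorem and duality in $L^1(G\,dx)$, the distribution $\diver X$ is a function bounded in absolute value by $CG$.
\end{proof}

The next identity is due to M\"uller, Qi and Yan \cite{MQY}.
We deduce it from Lemma \ref{le:bound} alone, using that the constant there does not depend on $v$.

\begin{prop}\label{pr:Det}
Let $v \in W^{1,n-1}(B,\Rn)$ satisfy $\cof Dv \in L^{n'}(B,\Rnn)$.
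Then $\Det Dv = \det Dv$.
\end{prop}
\begin{proof}
Write $\sigma = \sigma(Dv)$.
For $t \in \N$ and $\xi \in \mathbb{Q}^n$, consider
\[
 \tilde v(x) := \big( t(v^1(x) - \xi \cdot x), \, v^2(x), \ldots, v^n(x) \big) .
\]
The first row of $\cof D\tilde v$ is $\sigma$.
Every other entry is a minor of order $n-1$ that involves the row $t(Dv^1-\xi)$.
Such an entry is bounded by $Ct\,|Dv^1-\xi|\,|Dv|^{n-2}$.
It also differs from $t$ times the corresponding entry of $\cof Dv$ by at most $Ct\,|\xi|\,|Dv|^{n-2}$, so it lies in $L^{n'}(B)$, because $(n-2)n' \leq n-1$.
Thus Lemma \ref{le:bound} applies to $\tilde v$.
By \eqref{eq:Piola}, $\Det D\tilde v = t(\Det Dv - \xi \cdot \sigma)$, and hence
\[
 t \, |\Det Dv - \xi \cdot \sigma| \leq C \left( |\sigma| + t \, |Dv^1-\xi| \, |Dv|^{n-2} \right)^{n'} \qquad \text{a.e.\ in } B .
\]
There are countably many pairs $(t,\xi)$, so at almost every $x$ this inequality holds for all of them.
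Fix such an $x$ and let $\xi \to Dv^1(x)$.
Since $Dv^1 \cdot \sigma = \det Dv$, we find that
\[
 t \, |\Det Dv(x) - \det Dv(x)| \leq C \, |\sigma(x)|^{n'} \qquad \text{for all } t \in \N .
\]
Letting $t \to \infty$ finishes the proof.
\end{proof}

\begin{prop}\label{pr:weak}
Let $p \geq n-1$ and $1<p<\infty$.
Assume that $v_j \weakc v$ in $W^{1,p}(\Om,\Rn)$ and that $\{\cof Dv_j\}_{j \in \N}$ is bounded in $L^{n'}(\Om,\Rnn)$.
Then, for every minor $M$, the function $M(Dv)$ is locally integrable and $M(Dv_j) \to M(Dv)$ in the sense of distributions.
\end{prop}
\begin{proof}
It suffices to work in a ball $B \subset \Om$.
As $p>n/2$, \ref{F:Rellich} gives $v_j \to v$ in $L^n(B,\Rn)$.
All minors of $Dv_j$ of order at most $n-1$ are bounded in $L^{n'}(B)$: by assumption for order $n-1$, and because $(n-2)n' \leq p$ for lower orders.

We argue by induction on the order $k$ of $M$, the case $k=0$ being trivial.
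If the claim holds for order $k-1$, then the minors of $Dv$ of that order lie in $L^{n'}(B)$ and are the weak $L^{n'}$ limits of those of $Dv_j$.
Consequently, $v_j^i \sigma(Dv_j) \to v^i\sigma(Dv)$ in the sense of distributions.
Both $v_j$ and $v$ satisfy \eqref{eq:parts}, by Proposition \ref{pr:Det} when $k=n$.
Taking divergences proves the claim for order $k$.
\end{proof}

\section{Existence of minimizers}\label{se:existence}

In this section we prove the main result.
Let $\mu(F) \in \R^\tau$ be the list of all minors of $F \in \Rnn$ of orders $1,\ldots,n$.
A function on $\Rnn$ is \emph{polyconvex} if it has the form $\Phi \circ \mu$ for some convex $\Phi : \R^\tau \to \R \cup \{\infty\}$.

Lower semicontinuity will be reduced to the following finite-dimensional lemma.
By a \emph{system of weights} we mean numbers $\lambda_{ij} \geq 0$, for $i \geq j$, such that for each $j$ only finitely many are nonzero and $\sum_i \lambda_{ij}=1$.
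Terms with zero weight are omitted from sums.

\begin{lem}\label{le:pointwise}
Let $f : \Rn \times \Rnn \to [0,\infty]$ be lower semicontinuous, and polyconvex in its second variable.
Assume that for each $\e>0$ there is $C_\e$ such that $|\mu(F)| \leq \e f(y,F) + C_\e$ for all $(y,F)$.
Let $\lambda_{ij}$ be a system of weights.
If $y_i \to y$ and $\sum_i \lambda_{ij} \, \mu(F_i) \to \mu(F)$ as $j \to \infty$, then
\[
 f(y,F) \leq \liminf_{j \to \infty} \sum_i \lambda_{ij} \, f(y_i,F_i) .
\]
\end{lem}
\begin{proof}
We may assume that the sums on the right are finite and converge to some $L<\infty$.
By Carath\'eodory's theorem, a convex combination of points of $\R^{\tau+1}$ can be written using $\tau+2$ of them.
Hence, for each $j$ there are $t_{kj} \geq 0$ with $\sum_{k=1}^{\tau+2} t_{kj}=1$, and pairs $(y_{kj},F_{kj})$ chosen among the $(y_i,F_i)$ with $\lambda_{ij}>0$, such that, as $j \to \infty$,
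\[
 \sum_{k=1}^{\tau+2} t_{kj} \, \mu(F_{kj}) \to \mu(F), \qquad \sum_{k=1}^{\tau+2} t_{kj} \, f(y_{kj},F_{kj}) \to L, \qquad y_{kj} \to y .
\]
For a subsequence, $t_{kj} \to t_k$ for every $k$.
If $t_k=0$, then $\limsup_j t_{kj}|\mu(F_{kj})| \leq \e L$ for all $\e>0$, so $t_{kj}\,\mu(F_{kj}) \to 0$.
If $t_k>0$, then $f(y_{kj},F_{kj})$ is bounded in $j$, hence so is $F_{kj}$, and we may assume that $F_{kj} \to G_k$.
Therefore $\mu(F) = \sum_{t_k>0} t_k \, \mu(G_k)$.
Polyconvexity, followed by the lower semicontinuity and nonnegativity of $f$, gives
\[
 f(y,F) \leq \sum_{t_k>0} t_k \, f(y,G_k) \leq L . \qedhere
\]
\end{proof}

The following is \cite[Th.\ 6.1]{BCM2}.

\begin{teo}\label{th:existence}
Let $1<p<\infty$ with $p \geq n-1$, and let $q \geq \frac{n}{n-1}$.
Suppose that $W : \Om \times \Rn \times \Rnn \to \R \cup \{\infty\}$ has the following properties:
\begin{enumerate}[label=\alph*)]
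\item\label{W:meas} It is measurable for the product of the Lebesgue $\sigma$-algebra of $\Om$ and the Borel $\sigma$-algebras of $\Rn$ and $\Rnn$.
\item\label{W:lsc} For a.e.\ $x$, the function $W(x,\cdot,\cdot)$ is lower semicontinuous.
\item\label{W:poly} For a.e.\ $x$ and all $y$, the function $W(x,y,\cdot)$ is polyconvex.
\item\label{W:coerc} For a.e.\ $x$ and all $y$ and $F$,
\[
 W(x,y,F) \geq a(x) + c\,|F|^p + c\,|\cof F|^q + h(|\det F|) ,
\]
where $a \in L^1(\Om)$, $c>0$, and $h : [0,\infty) \to [0,\infty)$ is a Borel function with $h(t)/t \to \infty$ as $t \to \infty$.
\end{enumerate}
Let $u_0 \in \Hs(\Om,\Rn)$.
If the functional $I$ of \eqref{eq:I} is finite at some element of $\Hs_{u_0}(\Om_{-\delta},\Rn)$, then it attains its infimum over that set.
\end{teo}
\begin{proof}
By \ref{W:meas} and \ref{W:coerc}, $I$ is well defined.
Subtracting $a$ from $W$, we may assume that $a=0$, so $W \geq 0$.
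The minors of order at most $n-2$ grow more slowly than $|F|^p$, we have $q>1$, and $h$ is superlinear.
Hence, by \ref{W:coerc}, for each $\e>0$ there is $C_\e$ such that
\begin{equation}\label{eq:super}
 |\mu(F)| \leq \e \, W(x,y,F) + C_\e \qquad \text{for a.e.\ } x \text{ and all } y, F .
\end{equation}

Let $\{u_j\}_{j \in \N}$ be a minimizing sequence with $\sup_j I(u_j)<\infty$, and put $F_j := \Ds u_j$.
By \ref{W:coerc}, $F_j$ is bounded in $L^p$, and $\cof F_j$ is bounded in $L^q$, hence in $L^{n'}$.
By \eqref{eq:super}, $\mu(F_j)$ is bounded in $L^1$ and equiintegrable.
We apply Proposition \ref{pr:compact} to the components of $u_j-u_0$, and use the reflexivity of $L^p$ and the Dunford--Pettis theorem.
For a subsequence,
\[
 u_j \to u \ \text{ in } L^p(\Om_\delta) \text{ and a.e.}, \qquad F_j \weakc F \ \text{ in } L^p(\Om), \qquad \mu(F_j) \weakc \theta \ \text{ in } L^1(\Om) .
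\]
By the weak closedness noted after Definition \ref{de:space}, $u \in \Hs_{u_0}(\Om_{-\delta},\Rn)$ and $F = \Ds u$.
By Lemma \ref{le:local}, $Q*u_j \weakc Q*u$ in $W^{1,p}(\Om,\Rn)$, and the gradients of these maps are $F_j$ and $F$.
Proposition \ref{pr:weak} then shows that $\theta = \mu(F)$.

Mazur's lemma provides a system of weights with $\| \sum_i \lambda_{ij} \, \mu(F_i) - \mu(F) \|_{L^1(\Om)} \leq 2^{-j}$, so these combinations converge to $\mu(F)$ a.e.\ in $\Om$.
Thanks to \ref{W:lsc}, \ref{W:poly} and \eqref{eq:super}, Lemma \ref{le:pointwise} applies to $f = W(x,\cdot,\cdot)$ for a.e.\ $x$.
Together with Fatou's lemma, it gives
\[
 I(u) \leq \int_{\Om} \liminf_{j \to \infty} \sum_i \lambda_{ij} \, W(x,u_i(x),F_i(x)) \, dx \leq \liminf_{j \to \infty} \sum_i \lambda_{ij} \, I(u_i) = \lim_{j \to \infty} I(u_j) .
\]
Hence $u$ is a minimizer.
\end{proof}

We close with a comment on the scope of the argument.
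In \cite{BCM1,BCM2} the cut-off $w_\delta$ is also required to be radially nonincreasing, and we have not used this assumption.
On the other hand, we have not reproved the Sobolev-type embeddings of \cite{BCM1} or the general divergence identities of \cite{MQY}, since the existence theorem does not need them.

\begin{thebibliography}{99}
\small

\bibitem{Ball} J.~M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal., 63 (1977), pp.~337--403.

\bibitem{BCO} J.~M. Ball, J.~C. Currie and P.~J. Olver, \emph{Null Lagrangians, weak continuity, and variational problems of arbitrary order}, J. Funct. Anal., 41 (1981), pp.~135--174.

\bibitem{BCM1} J.~C. Bellido, J.~Cueto and C.~Mora-Corral, \emph{Nonlocal gradients in bounded domains motivated by Continuum Mechanics: Fundamental Theorem of Calculus and embeddings}, arXiv:2201.08793.

\bibitem{BCM2} J.~C. Bellido, J.~Cueto and C.~Mora-Corral, \emph{Minimizers of nonlocal polyconvex energies in nonlocal hyperelasticity}, arXiv preprint, November 2022.

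\bibitem{BMS} J.~C. Bellido, C.~Mora-Corral and H.~Sch\"onberger, \emph{Nonlocal gradients: Fundamental theorem of calculus, Poincar\'e inequalities and embeddings}, arXiv:2402.16487.

\bibitem{Brezis} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CKS} J.~Cueto, C.~Kreisbeck and H.~Sch\"onberger, \emph{A variational theory for integral functionals involving finite-horizon fractional gradients}, Fract. Calc. Appl. Anal., 26 (2023), pp.~2001--2056.

\bibitem{Dac} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, New York, 2008.

\bibitem{ET} I.~Ekeland and R.~Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{HM} D.~Henao and C.~Mora-Corral, \emph{Invertibility and weak continuity of the determinant for the modelling of cavitation and fracture in nonlinear elasticity}, Arch. Ration. Mech. Anal., 197 (2010), pp.~619--655.

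\bibitem{KS} C.~Kreisbeck and H.~Sch\"onberger, \emph{Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation}, Nonlinear Anal., 215 (2022), 112625.

\bibitem{Mu1} S.~M\"uller, \emph{Higher integrability of determinants and weak convergence in $L^1$}, J. Reine Angew. Math., 412 (1990), pp.~20--34.

\bibitem{Mu2} S.~M\"uller, \emph{$\mathrm{Det}=\det$. A remark on the distributional determinant}, C. R. Acad. Sci. Paris S\'er. I Math., 311 (1990), pp.~13--17.

\bibitem{MQY} S.~M\"uller, T.~Qi and B.~S. Yan, \emph{On a new class of elastic deformations not allowing for cavitation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 11 (1994), pp.~217--243.

\bibitem{ShS} T.-T. Shieh and D.~E. Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var., 8 (2015), pp.~321--336.

\end{thebibliography}

\end{document}
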